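# Four-wave mixing in time-of-flight expansion of atomic clouds from optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Bragg-peak weights of a large condensate released from an optical lattice, keeping the interactions between atoms from all sites and following the expansion to infinite time. The weights are changed by four-wave mixing on rectangles of the reciprocal lattice, which on-site theories and collision models omit. The effect is of order one at ordinary scattering lengths, and we obtain it in closed form for shallow lattices. It is absent for all initial states precisely when no two reciprocal lattice vectors are orthogonal.

## I. Introduction

Much of what is known about lattice superfluids comes from counting the atoms in each Bragg peak of a time-of-flight image [1,2]. These counts are read as properties of the trapped gas, which presumes that interactions move no atoms between peaks after release.

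The usual justification is that the packet from each site becomes dilute before it reaches its neighbors. Kupferschmidt and Mueller [3] accordingly kept only the interactions within each packet. They found a 5% reduction of the central peak at typical parameters, and left open the effect of later stages, when the packets interfere.

In a three-dimensional cloud of size $L$, however, the mean density does not fall until the Bragg orders separate, which takes a time proportional to $L$. For scattering length $a$, lattice spacing $d$ and $\nu$ atoms per site, the interaction phase acquired in that time is $\kappa=2\nu aL/d^2$. This is of order one even for $a/d\approx0.01$.

Here we find the image for $L\to\infty$ at fixed $\kappa$, uniformly in the time of flight. We work with the Gross–Pitaevskii equation, and extend the result to the many-body problem at large atom number. For a uniform cube of side $L$ in a shallow cubic lattice, interactions multiply the diagonal $(110)$ peaks by

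$$
\Gamma=5-4\left[\frac{\sin(\kappa/2)}{\kappa/2}\right]^2 . \tag{1}
$$

The on-site approximation gives $\Gamma=1$ in the same limit. For a single lattice layer, the geometry of the numerical example in Ref. [3], the same mechanism operates with $\ln L$ in place of $L$.

Section II treats the expansion while the orders overlap, and Sec. III proves that the image then freezes. Explicit solutions are given in Sec. IV, and Sec. V discusses their scope.

Gerbier et al. [2] also concluded from an on-site argument that interactions are negligible. Tenart et al. [4] measured the halos produced by collisions between Bragg orders, and described them by a classical model with fixed populations of the orders. Four-wave mixing of three prepared condensates is well established [5,6], and wave mixing is known to distort images of two-component lattice gases [7,8]. The rectangle resonances appear in Ref. [9]. Carles, Dumas and Sparber [10] justified the corresponding amplitude equations on finite time intervals, and Sec. II C adapts their averaging argument. Resonant dynamics in logarithmic time was established on $\mathbb R\times\mathbb T^d$ by Hani et al. [11]. What we add is the final image of a single-component lattice gas, with control at all later times and explicit formulas for its weights.

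## II. Multi-Site Expansion

### A. Statics

We set $\hbar=m=1$. The unit of wavevector is the length $b$ of the shortest nonzero vector of the reciprocal lattice $\Lambda$, so $b=2\pi/d$ for a cubic lattice. Writing the density as $n_0|\psi|^2$, the released condensate obeys

$$
i\partial_t\psi=-\tfrac12\nabla^2\psi+\gamma|\psi|^2\psi,\qquad \gamma=4\pi an_0/b^2\ge0 . \tag{2}
$$

The initial state is a Bloch function times an envelope,

$$
\psi(r,0)=f(\xi)\sum_{G\in\Lambda}c_Ge^{iG\cdot r},\qquad \sum_G|c_G|^2=1 . \tag{3}
$$

The $c_G$ decay faster than any power, $f$ is a Schwartz function, and $Z=\int|f|^2d\xi$. Without interactions, peak $G$ carries the weight $w_G=|c_G|^2$. We consider two geometries.

- *Bulk.* Here $\xi=y=r/L$, the lattice has rank one, two or three, and $C_f=\sup|f(y)|e^{y^2/2}$ is finite.
- *Layer.* The lattice lies in the plane $z=0$. Here $\xi=(y,\zeta)$ with $y=r_\perp/L$, and $f=f_\perp(y)e^{-\zeta^2/2\sigma^2}$. Initially $\zeta=z$.

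We let $L\to\infty$ with $\kappa_L\to\kappa<\infty$, where

$$
\kappa_L=\gamma L\quad\text{(bulk)},\qquad \kappa_L=\gamma\sigma^2\ln L\quad\text{(layer)} . \tag{4}
$$

For cubic and square lattices in laboratory units, these are $2\nu aL/d^2$ and, to leading logarithm, $4\sqrt\pi\,\nu(a\sigma/d^2)\ln(L/d)$. The corrections of Refs. [2,3] are controlled by $\nu a/\sigma$, with $\sigma$ the width of a site. They vanish in this limit because $\gamma\to0$.

### B. Dynamics

We decompose the field into Bragg orders,

$$
\psi=P\sum_Ge^{i(G\cdot r-G^2t/2)}\phi_G(\xi,t).
$$

In the bulk set $P=\lambda=1$ and $h=0$. In the layer, the usual scaling transformation [12] removes the transverse expansion:

$$
\lambda=\sqrt{1+t^2/\sigma^4},\qquad \zeta=z/\lambda,\qquad
h=-\tfrac12\partial_\zeta^2+\frac{\zeta^2}{2\sigma^4}-\frac1{2\sigma^2},
$$

$$
P=\lambda^{-1/2}\exp\Big[\frac{iz^2\dot\lambda}{2\lambda}-\frac i2\arctan\frac t{\sigma^2}\Big].
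$$

Equation (2) is then satisfied exactly if

$$
i\partial_t\phi_G=\Big[-\frac iLG\cdot\nabla_y-\frac{\nabla_y^2}{2L^2}+\frac h{\lambda^2}\Big]\phi_G
+\frac\gamma\lambda\sum e^{i\omega t}\phi_1\phi_2^*\phi_3 . \tag{5}
$$

Here $\phi_j=\phi_{G_j}$, the sum runs over $G_1-G_2+G_3=G$, and $\omega=(G_1-G_2)\cdot(G_3-G_2)$.

Introduce the slow time $s=t/L$ in the bulk and $s=\operatorname{arcsinh}(t/\sigma^2)/\ln L$ in the layer, so that $\gamma\,dt/\lambda=\kappa_L\,ds$. Section II C shows that the limit of Eq. (5) retains only the terms with $\omega=0$:

$$
i(\partial_s+\chi\,G\cdot\nabla_y)u_G=\kappa\Big(2\sum_Q|u_Q|^2-|u_G|^2\Big)u_G+\kappa\sum_\square u_1u_2^*u_3 . \tag{6}
$$

The initial condition is $u_G=c_Gf$, with $\chi=1$ in the bulk and $\chi=0$ in the layer. The symbol $\square$ denotes triples for which $G,G_1,G_2,G_3$ are consecutive corners of a nondegenerate rectangle. We write $U_G(y,s)=u_G(y+\chi Gs,s)$ for the comoving amplitude.

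Only the rectangles change the weights $W_G(s)=Z^{-1}\int|u_G|^2$:

$$
\frac{dW_G}{ds}=\frac{2\kappa}Z\sum_\square\operatorname{Im}\int u_G^*u_1u_2^*u_3 . \tag{7}
$$

Multiply by a function $q(G)$, sum over $G$, and symmetrize over the corners. This produces the factor $q(G)+q(G_2)-q(G_1)-q(G_3)$, which vanishes for $q=1$ and $q=G^2$. Hence $\sum W_G$ and $\sum G^2W_G$ are conserved. We next show that Eq. (6) has global solutions.

*Bulk.* We use a traveling Gaussian as a majorant, as Illner and Shinbrot did for the Boltzmann equation [13]. On any rectangle, including degenerate ones, $M_G=e^{-|y-Gs|^2/2}$ satisfies

$$
M_1M_3=M_GM_2 . \tag{8}
$$

Let $A_G$ be the supremum of $|u_G|/(C_fM_G)$ over space and elapsed time. By Eq. (8), Picard iteration gives a local solution for which $\sum\|u_G\|_{H^2}$ and $\sum(1+|G|)A_G$ are finite and continuous in time.

The $H^2$ norm of a triple product is bounded by terms containing one $H^2$ norm and two supremum norms. The first sum therefore grows at most exponentially while the second is bounded. Thus the solution is global if

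$$
\sum_G(1+|G|)A_G\quad\text{stays bounded.} \tag{9}
$$

The first term on the right of Eq. (6) only rotates phases. Along a ray of velocity $G$ we have $\int M_2^2\,ds\le\sqrt\pi/|G-G_2|$, and every rectangle has a diagonal of length at least $\sqrt2$. Equation (8) then gives

$$
A_G\le|c_G|+\beta\sum_\square A_1A_2A_3,\qquad\beta=\sqrt{\pi/2}\,\kappa C_f^2 . \tag{10}
$$

Put $c_*=\sum_{G\ne0}|c_G|$ and $A_*=\sum_{G\ne0}A_G$. At most one corner of a rectangle is the origin, so

$$
A_0\le1+\beta A_*^3,\qquad A_*\le c_*+\beta(3A_0A_*^2+A_*^3).
$$

Suppose that

$$
\kappa\,C_f^2\,c_*(1+c_*)\le1/26 , \tag{11}
$$

which implies $\beta c_*(1+c_*)\le1/20$. As long as $A_*\le2c_*$, the two inequalities give $A_0\le1+0.4c_*$ and $A_*\le1.64c_*$. By continuity these bounds hold for all time.

Next multiply Eq. (10) by $|G|\le|G_1|+|G_2|+|G_3|$ and sum:

$$
\sum|G|A_G\le\sum|G||c_G|+3\beta(2A_0A_*+A_*^2)\sum|G|A_G .
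$$

The last coefficient is at most $0.84$, which proves condition (9).

Condition (9) therefore holds for any lattice at small $\kappa$, and for any $\kappa$ in a sufficiently shallow lattice. By Eq. (10) it also holds for any $\kappa$ and any depth if $\Lambda$ contains no rectangle. Whenever it holds, a Gaussian integral gives

$$
\Big|\frac d{ds}\|u_G\|_2\Big|\le C\kappa\,e^{-2s^2/3}\sum_\square A_1A_2A_3 , \tag{12}
$$

so the weights converge as $s\to\infty$.

*Layer.* Here no restriction is needed (compare Ref. [11]). The solution is

$$
u_G=f\,\alpha_G(\kappa s|f|^2),\qquad i\dot\alpha_G=\sum_{\omega=0}\alpha_1\alpha_2^*\alpha_3,\qquad\alpha_G(0)=c_G , \tag{13}
$$

and $J=\sum(1+G^2)|\alpha_G|^2$ is conserved.

Fix $G_2$, and let $S_\theta$ be the sum of $|\alpha_G|$ along the line through $G_2$ in direction $\theta$, omitting $G_2$. The sum of $(1+G^2)^{-1}$ along any line is uniformly bounded, and the punctured lines are disjoint. The Cauchy–Schwarz inequality then gives

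$$
\sum_\theta S_\theta S_{\theta+\pi/2}\le\sum_\theta S_\theta^2\le CJ .
$$

Hence $\sum|\alpha_G|$ grows at most at the exponential rate $CJ$. Its polynomially weighted versions obey linear inequalities and remain finite. The solution is global and smooth, and $u_G$ inherits the regularity and decay of $f$.

### C. Phase accumulation

We now show that the phases $e^{i\omega t}$ eliminate all terms with $\omega\neq0$ up to the time $t_1=TL$, for any fixed $T$.

Use the norm $\|\phi\|_X=\|(1-\nabla_y^2+h)\phi\|_2$. It is equivalent to the $H^2$ norm in the bulk, and to $\|\phi\|_{H^2}+\|\zeta^2\phi\|_2$ in the layer. In both cases $\|\phi\phi'\|_X\le C\|\phi\|_X\|\phi'\|_X$. The linear part of Eq. (5) is solved by

$$
\mathcal S_G(t)=\exp\Big[-\frac tLG\cdot\nabla_y+\frac{it}{2L^2}\nabla_y^2+ih\int_t^\infty\frac{dt'}{\lambda^2}\Big],
$$

with the last term absent in the bulk. This operator preserves the norm.

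Put $\phi_G=\mathcal S_GU_G^L$. Since $hf=0$, we have $U^L_G(0)=c_Gf$, and $\partial_sU^L=\mathcal N_L(s,U^L)$ with

$$
\mathcal N_L(s,U)_G=-i\kappa_L\,\mathcal S_G^{-1}\sum e^{i\omega t(s)}(\mathcal S_1U_1)(\mathcal S_2U_2)^*(\mathcal S_3U_3).
$$

In the norm $\sum_G\|U_G\|_X$, the map $\mathcal N_L$ is Lipschitz on bounded sets, uniformly in $L$ and $s$. The comoving solution of Eq. (6) obeys $\partial_sU=\mathcal N(s,U)$. Here $\mathcal N$ is obtained by dropping the terms with $\omega\ne0$ and replacing $\kappa_L$ by $\kappa$ and $\mathcal S_G$ by $e^{-\chi sG\cdot\nabla_y}$.

By Gronwall's inequality, $U^L$ exists and converges to $U$ provided that

$$
\int_0^s[\mathcal N_L-\mathcal N](s',U(s'))\,ds'\to0
$$

uniformly for $s\le s(t_1)$. Each triple contributes at most $C\int\|U_1\|_X\|U_2\|_X\|U_3\|_X\,ds'$. This bound is summable, so we can treat one triple at a time.

In the bulk, $\mathcal S_G\to e^{-sG\cdot\nabla_y}$ strongly. In the layer, $s(t_1)\to1$. For fixed $0<s<1$ we have $t\to\infty$ and $t/L\to0$, so $\mathcal S_G\to1$ strongly. Dominated convergence allows these replacements under the integral, which settles the triples with $\omega=0$.

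For $\omega\ne0$, what remains is the integral of $e^{i\omega t(s')}$ times a fixed continuous function. Approximate that function by a step function. On any interval starting at $s_0>0$, integration by parts bounds $\int e^{i\omega t(s')}ds'$ by $C/|\omega t'(s_0)|$, because $t'(s)$ is nondecreasing. This bound tends to zero.

Finally, $\mathcal S_G(t_1)\to e^{-TG\cdot\nabla_y}$ in both geometries. With $s_T=T$ in the bulk and $s_T=1$ in the layer, we obtain

$$
\sum_G\big\|\phi_G(t_1)-e^{-TG\cdot\nabla_y}U_G(s_T)\big\|_X\to0 . \tag{14}
$$

The field constructed this way is bounded and square integrable, so by uniqueness it is the solution of Eq. (2).

## III. Time-of-flight images

Let $\rho$ and $j$ be the density and current per atom, and let $v=r/t$. An image with finite resolution measures

$$
I_F(t)=\int F(v)\,\rho(r,t)\,d^3r ,
$$

where $F$ is smooth and compactly supported.

Define $v_G=G$ in the bulk and $v_G=G+\hat z\,\zeta/\sigma^2$ in the layer, and set

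$$
\mu(F)=\lim_{T\to\infty}\frac1Z\sum_G\int|U_G(\xi,s_T)|^2F(v_G)\,d\xi .
$$

In this distribution, peak $G$ has weight $W_G\equiv W_G(s=\infty)$ in the bulk and $W_G\equiv W_G(s=1)$ in the layer.

**Main result.** *For the layer at any $\kappa$, and for the bulk whenever condition (9) holds,*

$$
\lim_{T\to\infty}\ \limsup_{L\to\infty}\ \sup_{t\ge TL}\big|I_F(t)-\mu(F)\big|=0 . \tag{15}
$$

Equation (14) cannot simply be continued to later times. In the bulk each order keeps interacting with itself, and its expansion is strongly nonlinear. We instead use a convexity argument, of the kind familiar from scattering theory [14,15].

Define

$$
\Phi_F(t)=\frac{d(tI_F)}{dt}=\int\big[(F-v\cdot\nabla F)\rho+\nabla F\cdot j\big]d^3r .
$$

Let $\hat\psi=\psi/\|\psi\|_2$. Momentum conservation reads $\partial_tj_k+\partial_l\Pi_{kl}=0$, with

$$
\Pi_{kl}=\operatorname{Re}\,\partial_k\hat\psi^*\partial_l\hat\psi-\tfrac14\partial_k\partial_l\rho+\tfrac\gamma2|\psi|^2\rho\,\delta_{kl}.
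$$

Combining this with the continuity equation, and writing $p=-i\nabla$ and $F''$ for the Hessian, gives

$$
\frac{d\Phi_F}{dt}=\frac1t\big\langle(p-v)\cdot F''\,(p-v)\big\rangle
+\frac\gamma{2t}\int|\psi|^2\rho\,\nabla^2F-\frac1{4t^3}\int\rho\,\nabla^4F . \tag{16}
$$

For convex $F$ the first two terms are nonnegative.

Choose $K(v)=k(|v|)$ with $k(0)=k'(0)=0$. Take $k''$ smooth and between 0 and 1, equal to 1 on $[0,R]$, and zero beyond $2R$. Then $K$ is convex, $K\le v^2/2$, and the coefficients in $\Phi_K$ are bounded. Convexity gives

$$
\Phi_K\le\int\rho\,K(j/\rho)\le\int\frac{j^2}{2\rho}\le E ,
$$

where $E$ is the conserved energy per atom.

Let the ball of radius $R$ contain the support of $F$. Then both functions $\|F''\|_\infty K\pm F$ are convex. Applying Eq. (16) to each and integrating from $t_1$ yields

$$
|\Phi_F(t)-\Phi_F(t_1)|\le\|F''\|_\infty\big[E-\Phi_K(t_1)\big]+C/t_1^2 \tag{17}
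$$

for all $t\ge t_1$. The constant depends only on $F$ and $K$.

It remains to evaluate these quantities at $t_1=TL$. Two normalized fields with bounded kinetic energy that are close in $L^2$ have close values of $\Phi_F$, as one integration by parts shows. By Eq. (14) we may therefore use finitely many limiting amplitudes and remove the truncation afterwards.

Cross terms between orders vanish by the Riemann–Lebesgue lemma. In order $G$ the local momentum tends to $v_G$, while $r/t_1$ tends to $v_G+y/T$, with $y$ the comoving coordinate. Hence

$$
\lim_{L\to\infty}\Phi_F(t_1)=\frac1Z\sum_G\int|U_G(\xi,s_T)|^2\Big[F-\frac yT\cdot\nabla F\Big]\Big(v_G+\frac yT\Big)d\xi . \tag{18}
$$

The same formula holds for $K$, and it holds for $I_F$ without the gradient term. Since $\sum_G\int|y||U_G|^2$ is bounded, these expressions tend to $\mu(F)$ or $\mu(K)$ as $T\to\infty$.

The energy satisfies $E\to\frac12\sum G^2w_G$, plus $1/(4\sigma^2)$ in the layer. By the conservation laws of Eq. (6), which hold pointwise in the layer, this limit equals $\mu(v^2/2)$. The bracket in Eq. (17) thus tends to $\mu(v^2/2-K)$, which vanishes as $R\to\infty$.

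So $\Phi_F(t)$ is close to $\mu(F)$ for every $t\ge t_1$. The identity

$$
I_F(t)=\frac{t_1}tI_F(t_1)+\frac1t\int_{t_1}^t\Phi_F\,dt'
$$

completes the proof of Eq. (15).

The argument carries over to the many-body Schrödinger equation. Take $N$ bosons with pair potential $V_N(r)=a_N^{-2}V(r/a_N)$, where $4\pi Na_N=\gamma\|\psi\|_2^2$. Let $V$ be smooth, compactly supported, radial and nonincreasing, with unit scattering length.

Suppose that, as $N\to\infty$, the initial one-body density matrix converges in trace norm to the projector on $\hat\psi(0)\in H^4$, and the energy per atom converges to $E$. Theorem 1.2 of Ref. [16] states that the density matrix then converges to the projector on $\hat\psi(t)$ at each fixed $t$. Since the kinetic energy is bounded, $I_F$, $\Phi_F$ and $\Phi_K$ converge at $t_1$.

In Eq. (16), the interaction term becomes

$$
-\frac1N\sum_{i<j}\big\langle\nabla V_N(r_i-r_j)\cdot[\nabla F(v_i)-\nabla F(v_j)]\big\rangle ,
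$$

which is again nonnegative for convex $F$. Equation (17) is therefore valid uniformly in $N$. Consequently Eq. (15) holds for the many-body image, with $\limsup_{N\to\infty}$ inserted before the supremum over time.

## IV. Analytic Examples

### A. Shallow lattice, arbitrary $\kappa$

Consider the ground Bloch state of a separable cubic lattice of depth $V_0$. Let $\eta=c_{e_1}/c_0\simeq V_0/16E_R$, where $E_R$ is the recoil energy. Separability gives $c_D=\eta^2c_0$ for the diagonal vector $D=e_1+e_2$. We take $f\ge0$, write $n=f^2$, and calculate

$$
\Gamma=\lim_{\eta\to0}W_D/w_D .
$$

For any $\kappa$, condition (11) holds once $\eta$ is small. Equation (10) gives $A_*=O(\eta)$ and $\sum_{|G|>1}A_G=O(\eta^2)$. To leading order on bounded time intervals, Eq. (6) is then triangular:

$$
u_0=fe^{-i\kappa ns},\qquad
u_{e_j}=\eta f(y-e_js)\exp\Big[-2i\kappa\int_0^sn(y-e_js')\,ds'\Big],
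$$

$$
i(\partial_s+D\cdot\nabla)u_D=2\kappa n\,u_D+2\kappa\,u_{e_1}u_0^*u_{e_2}.
$$

All other rectangles contribute $O(\eta^3)$ to the last equation. By Eq. (12), late times change $\|u_D\|_2/\eta^2$ by an amount that is small uniformly in $\eta$. Integrating along rays, we find

$$
\Gamma=\frac1Z\int d^3y\,\Big|f(y)-2i\kappa\int_0^\infty ds\,f(y+e_1s)f(y+e_2s)f(y+Ds)\,e^{i\kappa\Theta}\Big|^2, \tag{19}
$$

where, with $x=y+Ds$,

$$
\Theta=s\,n(x)-2\int_0^s\big[n(x-e_1s')+n(x-e_2s')-n(x-Ds')\big]ds' .
$$

Now let $f$ tend boundedly to the indicator function of the cube $[0,1]^3$. Equation (19) passes to the limit by dominated convergence. The product of envelopes is nonzero only for $y$ in the cube and $s<\tau=\min(1-y_1,1-y_2)$. There $\Theta=-s$, so the amplitude is $2e^{-i\kappa\tau}-1$. The variable $\tau$ has probability density $2(1-\tau)$, and

$$
\Gamma=\int_0^12(1-\tau)(5-4\cos\kappa\tau)\,d\tau=5-\frac{8(1-\cos\kappa)}{\kappa^2}.
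$$

This is Eq. (1). It exceeds one for every $\kappa>0$ and reaches five at $\kappa=2\pi$.

Take the typical values of Ref. [3], $a=5$ nm and $d=426$ nm, and a cube of 50 sites per side. One atom per site gives $\kappa=1.17$ and $\Gamma=1.44$. Two atoms per site give $\kappa=2.35$ and $\Gamma=2.53$.

The same calculation fixes the changes in the main peaks. At order $\eta^4$, Eq. (7) contains only the unit squares with a corner at the origin, and squares that exchange atoms among first-order peaks. Each atom added to a diagonal peak is thus accompanied by one added to the central peak and two removed from the first-order peaks. For the cube, to leading order,

$$
W_0-w_0=12\eta^4(\Gamma-1),\qquad W_{e_1}/w_{e_1}-1=-4\eta^2(\Gamma-1). \tag{20}
$$

The central peak gains weight, whereas on-site dephasing lowers it.

In the layer, the corresponding leading-order solution of Eq. (13) is $\alpha_0=e^{-i\tau}$, $\alpha_{e_j}=\eta e^{-2i\tau}$ and $\alpha_D=\eta^2(2e^{-3i\tau}-e^{-2i\tau})$, with $\tau=\kappa sn$. Therefore

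$$
\Gamma_{\rm layer}=5-\frac4Z\int n\cos(\kappa n)\,d\xi . \tag{21}
$$

The on-site approximation fails here too, but slowly. With the parameters above, $\nu=1$ and $\sigma=75$ nm, the layer has $\kappa\approx0.06$. The inter-site effect is thus small in a weakly interacting layer, such as the example of Ref. [3], and large in a three-dimensional cloud of the same width.

### B. Arbitrary depth, small $\kappa$

For Gaussian Wannier functions, $c_G\propto e^{-\sigma^2G^2/2}$. Take a bulk cloud with $f=e^{-y^2/2}$. The free amplitudes $c_GM_G$ then satisfy the product rule (8) themselves, so the first-order correction to each order is a pure phase,

$$
\theta_{G'}=-\kappa\sum_Qm(Q-G')\,w_Q\,s\int_0^1du\;e^{-|y-s[G'+u(Q-G')]|^2}.
$$

Here $m(Q)$ counts the vectors $B\in\Lambda$ with $B\cdot(Q-B)=0$.

Insert these phases in Eq. (7). The remaining error in the amplitudes is $O(\kappa^2s^2)$ in the weighted supremum norm of Sec. II B, and the rectangle overlaps decay as a Gaussian in $s$. Performing the Gaussian integrals over $y$ and $s$ gives $W_G=w_G(1+C_G\kappa^2)+O(\kappa^3)$, with

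$$
C_G=\frac2{\sqrt3}\sum_\square w_{G_2}\sum_{G'}\epsilon_{G'}\sum_Q
\int_0^1\frac{m(Q-G')\,w_Q\;du}{3|G-G_2|^2+|2G'+2u(Q-G')-G-G_2|^2}. \tag{22}
$$

The vector $G'$ runs over the four corners, with $\epsilon=+1$ for $G,G_2$ and $\epsilon=-1$ for $G_1,G_3$.

For a cubic lattice and $\sigma\to\infty$, only $G_2=Q=0$ survives in $C_D$. Using $m(0)=1$, $m(e_1)=2$ and $m(D)=4$,

$$
C_D\to\frac4{\sqrt3}\Big[\frac18-\frac4{\sqrt7}\arctan\frac1{\sqrt7}+\frac\pi{3\sqrt3}\Big]\approx0.42 .
$$

The sum (22) is analytic in $\sigma>0$, so $C_D$ can vanish only at isolated depths. At all other depths the threshold $\gamma L\sim1$ is sharp: the weights are faithful when $\gamma L\to0$, and are changed at small nonzero $\kappa$.

### C. Lattices without rectangles

If no two nonzero vectors of $\Lambda$ are orthogonal, Eq. (7) gives $W_G=w_G$ for every $\kappa$ and every Bloch state. This covers all one-dimensional lattices. It also covers almost every oblique lattice, since each orthogonality relation is a linear condition on the Gram matrix.

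Conversely, suppose that $B\perp B'$. Take $f\ge0$ and let only $c_0$, $c_B$ and $c_{B'}$ be nonzero. The first-order source for $u_{B+B'}$ in Eq. (6) then has constant phase and cannot cancel. A new peak appears, with weight proportional to $\kappa^2$. The absence of orthogonal reciprocal vectors is therefore necessary and sufficient for all weights to be protected.

## V. Summary and Discussion

Interactions between atoms from different sites change the Bragg weights of a large lattice condensate by a finite amount, in a limit where the on-site corrections vanish. The final weights follow from Eq. (6). They are given explicitly by Eqs. (1) and (19)–(21) in shallow lattices, and by Eq. (22) to second order at any depth.

The helium experiment of Ref. [4] had $a=7.5$ nm, $d=775$ nm, $\nu\ge3$ and a radius of at least $30d$. This corresponds to $\kappa\gtrsim1.7$, so its diagonal peaks offer a test. The effect should also be easy to remove. A shear angle large compared with $1/(bL)$ is expected to detune the unit squares during the overlap time.

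Our results have the following limits.

- They concern integrated weights, not line shapes. They are asymptotic in $L$, and the quoted numbers are values of the limiting formulas.
- For bulk lattices with rectangles, we have not proved condition (9) beyond the range (11). Outside that range Eq. (15) is conditional.
- The many-body statement takes $N\to\infty$ first. It does not describe the strong depletion near the Mott transition.

At fixed filling we can offer only estimates of what is omitted. In the bulk, the collision fraction is of order $a^2n_0L\sim\kappa^2d/(\nu L)$. On-site dephasing is of order $\nu a^2/\sigma^2\sim\kappa^2d^4/(\nu\sigma^2L^2)$. Both vanish as the cloud grows at fixed $\kappa$, so we expect four-wave mixing to be the leading correction there as well.

## References

[1] M. Greiner, O. Mandel, T. Esslinger, T. W. Hänsch, and I. Bloch, Nature **415**, 39 (2002).

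[2] F. Gerbier et al., Phys. Rev. Lett. **101**, 155303 (2008).

[3] J. N. Kupferschmidt and E. J. Mueller, Phys. Rev. A **82**, 023618 (2010); arXiv:1006.2042.

[4] A. Tenart, C. Carcy, H. Cayla, T. Bourdel, M. Mancini, and D. Clément, Phys. Rev. Research **2**, 013017 (2020); arXiv:1909.13648.

[5] L. Deng et al., Nature **398**, 218 (1999).

[6] M. Trippenbach, Y. B. Band, and P. S. Julienne, Phys. Rev. A **62**, 023608 (2000).

[7] D. Pertot, B. Gadway, and D. Schneble, Phys. Rev. Lett. **104**, 200402 (2010).

[8] M. Weinberg et al., Phys. Rev. A **93**, 033625 (2016); arXiv:1601.05963.

[9] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, Invent. Math. **181**, 39 (2010).

[10] R. Carles, E. Dumas, and C. Sparber, SIAM J. Math. Anal. **42**, 489 (2010); arXiv:0902.2468.

[11] Z. Hani, B. Pausader, N. Tzvetkov, and N. Visciglia, Forum Math. Pi **3**, e4 (2015); arXiv:1311.2275.

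[12] Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996).

[13] R. Illner and M. Shinbrot, Commun. Math. Phys. **95**, 217 (1984).

[14] R. Lavine, Commun. Math. Phys. **20**, 301 (1971).

[15] G. M. Graf, Commun. Math. Phys. **132**, 73 (1990).

[16] C. Brennecke and B. Schlein, Anal. PDE **12**, 1513 (2019); arXiv:1702.05625.
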